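\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\io}{\mathcal{IO}_{\kappa,\cdot, v}^{\cdot, D, \cdot}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A short proof of orbifold homeomorphism finiteness]{A short proof of orbifold homeomorphism finiteness for isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords:} Orbifold, finiteness theorem, Alexandrov space, stability}
\thanks{{\it Mathematics Subject Classification:} Primary 53C23; Secondary 53C20, 57R18, 58J53.}


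\begin{abstract}
We give a short proof of Proctor's theorem that closed Riemannian $n$-orbifolds with isolated singular points fall into finitely many orbifold homeomorphism types when sectional curvature and volume are bounded below and diameter is bounded above. The main step is a covering space argument: for $n\geq 3$, every homeomorphism between the underlying spaces of two such orbifolds lifts to the charts. Dimension two is handled by the Gauss--Bonnet formula. Like the earlier proofs, ours uses a case of Perelman's stability theorem. An appendix proves that case directly.
\end{abstract}

\maketitle

\section{Introduction}

A finiteness theorem says that bounds on the geometry of a space leave only finitely many possibilities for its topology. The model is Cheeger's theorem \cite{Ch}, in which curvature is bounded on both sides. Grove, Petersen, and Wu \cite{GPW} proved homeomorphism finiteness for manifolds of dimension other than three, assuming only lower bounds on sectional curvature and volume and an upper bound on diameter. Perelman's stability theorem \cite{P1,K2} extends this to all dimensions and to Alexandrov spaces.

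Orbifolds with a lower curvature bound are Alexandrov spaces. Proctor and Stanhope observed that the same bounds therefore allow only finitely many underlying spaces \cite[Proposition 4.3]{PS}. The remaining problem is to control the orbifold structures. They solved it in dimension two, and Proctor \cite{Pr} then obtained the following theorem and corollary.

\begin{theorem}\label{main}
Fix $\kappa\in\mathbb{R}$, $D>0$, $v>0$, and $n\geq 1$. Up to orbifold homeomorphism, there are only finitely many closed Riemannian $n$-orbifolds whose singular points are isolated and which have sectional curvature at least $\kappa$, diameter at most $D$, and volume at least $v$.
\end{theorem}

\begin{corollary}\label{spectral}
A Laplace isospectral family of closed orbifolds with isolated singular points and a common lower bound on sectional curvature is finite up to orbifold homeomorphism.
\end{corollary}

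We know of two earlier proofs. Proctor constructs charts of uniform size, uses Stanhope's bounds \cite{St} on the number and type of singular points, builds an orbifold atlas on a Gromov--Hausdorff limit, and finally lifts the stability homeomorphism. Harvey \cite{H} proves a more general theorem, allowing arbitrary singular sets, by means of relative and equivariant versions of the stability theorem. We do not recover his generalization.

Our proof compares two orbifolds of the family directly. We show that for $n\geq3$ an \emph{arbitrary} homeomorphism between their underlying spaces is an orbifold homeomorphism. The idea of lifting to punctured charts comes from the last section of \cite{Pr}, and is classical for quotient singularities (see Prill \cite{Pri}). Our observation is that lifting the inverse map as well makes it unnecessary to know anything beforehand about the singular points or their groups. Thus we need no uniform charts, no bounds on singular data for $n\geq 3$, and no orbifold structure on the limit.

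Section~\ref{background} fixes definitions. Section~\ref{lifts} contains the lifting argument, and Section~\ref{finiteness} deduces the theorem. With the stability theorem quoted, as it is in both earlier proofs, these two sections are the whole argument. Since Theorem~\ref{main} includes finiteness for manifolds, some input of this kind is unavoidable. So that the brevity does not rest on that quotation, Appendix~\ref{appendix} proves the case we use from basic comparison geometry and three classical results on manifolds. A reader who accepts Perelman's theorem can omit it.

\section{Background}\label{background}

\subsection{Riemannian orbifolds}

Our conventions are those of \cite{Pr}. Orbifolds are connected, and $X_O$ is the underlying space of $O$. We write $\io(n)$ for the class in Theorem~\ref{main}. After weakening the curvature bound and rescaling, we may take $\kappa=-1$.

The exponential map provides each point $p$ of a Riemannian orbifold with arbitrarily small \emph{linear charts} $(B,\Gamma,\pi)$. Here $B\subset\mathbb{R}^n$ is an open ball about $0$, the finite group $\Gamma\subset \mathrm{O}(n)$ is the isotropy group of $p$, and $\pi$ identifies $B/\Gamma$ with a neighborhood $U$ of $p=\pi(0)$. We call $|\Gamma|$ the \emph{order} of $p$. Write $\dot B=B\setminus\{0\}$ and $\dot U=U\setminus\{p\}$.

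Suppose that the singular points are isolated. Then $\Gamma$ acts freely on $\dot B$, since a nonzero vector fixed by a nontrivial element would give singular points accumulating at $p$. Hence $\pi:\dot B\to\dot U$ is a regular covering with deck group $\Gamma$. If $n=2$, then $\Gamma$ consists of rotations, so $X_O$ is a surface and the singular points are cone points.

\subsection{Orbifold homeomorphisms}

\begin{definition}
A homeomorphism $f:X_O\to X_{O'}$ is an \emph{orbifold homeomorphism} if, for every $p\in X_O$, there are charts $(\widetilde U,\Gamma,\pi)$ about $p$ and $(\widetilde V,\Gamma',\pi')$ about $f(p)$, and a homeomorphism $F:\widetilde U\to\widetilde V$, such that $\pi' F=f\pi$.
\end{definition}

The lifts we construct are also equivariant with respect to an isomorphism $\Gamma\to\Gamma'$.

\subsection{Compactness and stability}

Each member of $\io(n)$ is an Alexandrov space of curvature at least $\kappa$. By Gromov's compactness theorem and the volume bound, every sequence in $\io(n)$ has a subsequence that Gromov--Hausdorff converges to a compact $n$-dimensional Alexandrov space of curvature at least $\kappa$ \cite[10.7.2 and 10.10.11]{BBI}. We use the following case of Perelman's theorem \cite[Theorem 1.1]{K2}, which is reproved in the appendix.

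\begin{theorem}\label{stability}
If a sequence $O_i\in\io(n)$ Gromov--Hausdorff converges to a compact space $X$, then $X_{O_i}$ is homeomorphic to $X$ for all large $i$.
\end{theorem}

\section{Lifts of homeomorphisms}\label{lifts}

\begin{proposition}\label{lifting}
Let $O$ and $O'$ be Riemannian orbifolds of dimension $n\geq2$ with isolated singular points, and let $f:X_O\to X_{O'}$ be a homeomorphism. If $n=2$, assume that $f$ preserves the order of every point. Then $f$ is an orbifold homeomorphism.
\end{proposition}

\begin{proof}
Fix any point $p$. Choose linear charts $(B,\Gamma,\pi)$ over $U\ni p$ and $(B',\Gamma',\pi')$ over $U'\ni f(p)$, centered at these points, with $f(U)\subset U'$.

The map $f\pi:\dot B\to\dot U'$ lifts through the covering $\pi'$ to a map $F:\dot B\to\dot B'$. For $n\geq 3$ this is because $\dot B$ is simply connected. For $n=2$, let $m$ be the common order of $p$ and $f(p)$. The fundamental groups of $\dot U$ and $\dot U'$ are infinite cyclic, and both coverings correspond to the subgroup of $m$th powers. Every homomorphism preserves $m$th powers, so the lifting criterion holds in this case too.

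Set $F(0)=0$. This extension is continuous, because $|F(x)|$ is the value at $f\pi(x)$ of the continuous function on $U'$ induced by the norm. In the same way, $f^{-1}\pi'$ has a continuous lift $G:B_1'\to B$ on a smaller ball $B_1'\subset B'$ about $0$.

Choose a ball $B_1\subset B$ about $0$ with $F(B_1)\subset B_1'$. On $B_1$ we have
\[
\pi GF=f^{-1}\pi'F=\pi .
\]
Since $\dot B_1$ is connected, uniqueness of lifts shows that $GF$ agrees on $B_1$ with an element of $\Gamma$. So $F$ is injective on $B_1$. By invariance of domain, it maps $B_1$ homeomorphically onto an open set $\widetilde V\subset B'$.

For $\gamma\in\Gamma$, the maps $F\gamma$ and $F$ lift the same map, so $F\gamma=\theta(\gamma)F$ for a unique $\theta(\gamma)\in\Gamma'$. The map $\theta:\Gamma\to\Gamma'$ is a homomorphism, and it is injective because $F|_{B_1}$ is. Thus $|\Gamma|\leq|\Gamma'|$. Exchanging $O$ and $O'$ gives the reverse inequality, so $\theta$ is an isomorphism. Consequently $\widetilde V$ is $\Gamma'$-invariant, $(\widetilde V,\Gamma',\pi')$ is a chart about $f(p)$, and $F:B_1\to\widetilde V$ is the required lift.
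\end{proof}

\section{Finitely many orbifold homeomorphism types}\label{finiteness}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n\geq3$, and suppose that $\io(n)$ contains a sequence of orbifolds no two of which are orbifold homeomorphic. A subsequence converges, so by Theorem~\ref{stability} two of its terms have homeomorphic underlying spaces. This contradicts Proposition~\ref{lifting}.

Let $n=2$, and let $O\in\io(2)$ have cone points of orders $m_1,\dots,m_k\geq2$. Put $A=2\pi(\cosh D-1)$. At a point of order $m\geq1$, the unit directions form a circle of length $2\pi/m$. Bishop's comparison in polar coordinates about that point (see \cite{Bz}) gives
\[
v\leq\vol O\leq\frac{2\pi}{m}\int_0^D\sinh t\,dt=\frac Am .
\]
Hence $\vol O\leq A$, and $m_j\leq A/v$ for all $j$. The Gauss--Bonnet formula for orbifolds \cite{Sa} gives
\[
\chi(X_O)-\sum_{j=1}^k\Bigl(1-\frac1{m_j}\Bigr)=\frac1{2\pi}\int_O K\geq-\frac{A}{2\pi}.
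\]
It follows that $(2-\chi(X_O))+k/2\leq 2+A/2\pi$, and both terms on the left are nonnegative. So there are finitely many possibilities for the closed surface $X_O$ and for the list $(m_1,\dots,m_k)$. The homeomorphism group of a connected surface is transitive on $k$-tuples of distinct points. Two orbifolds with the same surface and the same list therefore admit an order-preserving homeomorphism, and Proposition~\ref{lifting} applies.

For $n=1$ there are just two types: the circle, and the interval with two reflection points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spectral}]
We argue as in \cite{Pr}. The spectrum determines the dimension and the volume \cite{DGGW}. Together with the curvature bound, it also bounds the diameter \cite[Proposition 7.4]{St}. So the family lies in a single class $\io(n)$.
\end{proof}

\appendix

\section{A direct proof of stability}\label{appendix}

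The \emph{displacement} of a map $g$ between subsets of a metric space is $\sup_x d(x,g(x))$. For compact subsets $A$ and $B$, let $\rho(A,B)$ be the infimum of the displacements of homeomorphisms $A\to B$, or $\infty$ if there are none. The function $\rho$ is symmetric and satisfies the triangle inequality. Gromov--Hausdorff convergence can be realized as Hausdorff convergence in a compact space, so Theorem~\ref{stability} follows from the next statement.

\begin{theorem}\label{controlled}
Let $O_i\in\io(n)$, and let $e_i:O_i\to Z$ be uniformly bi-Lipschitz embeddings into a compact metric space. If $e_i(O_i)$ Hausdorff converges to a compact set $Y$, then $\rho(e_i(O_i),Y)\to0$.
\end{theorem}

We induct on the dimension, using level sets of convex functions. These functions are due to Perelman \cite{P2}; see also \cite{PP}. Their smoothing and the induction on level sets are due to Kapovitch \cite{K1,K2}, and are also used in \cite{Pr}. The coning and gluing steps follow Perelman's scheme as presented in \cite{K2}. For manifolds, Kapovitch \cite[Section 3]{K2} completes the proof with Perelman's fibration theorem, the Poincar\'e conjecture, and controlled topology. We replace all three by a theorem of Dyer and Hamstrom, a use of that theorem which we have not seen elsewhere.

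\subsection{Tools}

From comparison geometry \cite{BBI} we use angle and hinge comparison and the Bishop--Gromov inequality. We also use that the space of directions $\Sigma_p$ of an $n$-dimensional Alexandrov space is compact, has Hausdorff dimension $n-1$, and contains the directions of segments as a dense subset. The three results on manifolds are the following.

\smallskip
\noindent\textbf{(GW)} (Greene and Wu \cite{GW1,GW2}.) \emph{Let $u$ be an $\ell$-Lipschitz function on a Riemannian manifold, with $u''\geq2$ along unit speed geodesics. On a given compact set, its Riemannian convolutions $u_\ve$ converge uniformly to $u$. For small $\ve$ they are smooth there, with $|\nabla u_\ve|\leq\ell+1$ and $\Hess u_\ve\geq1$.} The convolution averages $u\circ\exp_x$ against a radial kernel. It therefore commutes with isometries, and the statement holds on orbifolds.

\smallskip
\noindent\textbf{(EK)} (Edwards and Kirby \cite[Theorem 5.1]{EK}.) \emph{Let $M$ be a topological manifold and $C\subset W\subset M$, with $C$ compact and $W$ open. Suppose that embeddings $\phi_i:W\to M$ converge uniformly to the inclusion. Then for large $i$ there are homeomorphisms $\psi_i$ of $M$ that equal $\phi_i$ on $C$, are supported in a fixed compact subset of $W$, and converge uniformly to the identity.}

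\smallskip
\noindent\textbf{(DH)} (Dyer and Hamstrom \cite{DH}.) \emph{Let $P:E\to T$ be a continuous map of compact metric spaces, with $T$ finite dimensional and all fibers homeomorphic to one closed manifold. If $\rho(P^{-1}(s),P^{-1}(t))\to0$ whenever $s\to t$, then $P$ is a locally trivial bundle.} The local connectivity of the homeomorphism group of the fiber, which \cite{DH} assumes, is supplied by \cite{EK}.

\subsection{Reductions}

It suffices to prove the conclusion of Theorem~\ref{controlled} for some subsequence of each subsequence. If $n=1$, we may assume that the $O_i$ are all circles or all intervals. Their constant speed parametrizations give uniformly bi-Lipschitz maps into $Z$. By Arzel\`a--Ascoli these subconverge to a parametrization of $Y$, which proves this case.

Now let $n\geq2$, and assume the theorem in dimension $n-1$ for all $D$ and $v$. We may assume that the $O_i$ lie isometrically in another compact space and Hausdorff converge there to an $n$-dimensional Alexandrov space $X$. By Arzel\`a--Ascoli, we may also assume that the $e_i$ converge to a bi-Lipschitz homeomorphism $e:X\to Y$. If $g_i:X\to O_i$ are homeomorphisms with displacement tending to $0$, then so are the maps $e_ig_ie^{-1}$. Hence we may take $O_i$ and $X$ to be isometrically embedded in $Z$, and prove that $\rho(O_i,X)\to0$.

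Fix $p\in X$ and points $p_i\in O_i$ with $p_i\to p$. Balls about $p$ and $p_i$ are taken in $X$ and $O_i$, respectively.

\subsection{Convex functions and their level sets}

\begin{lemma}\label{convex}
There are $r>0$, $\Lambda\geq1$, a continuous function $h$ on $B(p,2r)$, and, for large $i$, smooth functions $h_i$ on $B(p_i,r)$, such that
\[
h(p)=0,\qquad h\geq d(p,\cdot),\qquad |\nabla h_i|\leq\Lambda,\qquad \Hess h_i\geq1,
\]
and $h_i(x_i)\to h(x)$ whenever $x_i\to x$.
\end{lemma}

\begin{proof}
Let $0<\delta<\pi/4$. By a volume count, a band $\{w\in S^{n-1}:|\langle w,w_0\rangle|\leq\delta\}$, with $w_0\in S^{n-1}$, contains at most $c_n\delta^{2-n}$ vectors with pairwise angles greater than $\delta/2$. Since $\Sigma_p$ has dimension $n-1$, we can choose $\delta$ so that a maximal $\delta$-separated set $\xi_1,\dots,\xi_N$ of directions of segments at $p$ has $N>c_n\delta^{2-n}$.

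Choose points $q_j\neq p$ on these segments, so close to $p$ that the comparison angles satisfy $\tilde\angle q_jpq_k>\delta/2$ for $j\neq k$. Choose $q^i_j\in O_i$ with $q^i_j\to q_j$. If $r$ is small and $i$ is large, then $\tilde\angle q^i_jxq^i_k>\delta/2$ for all $x\in B(p_i,2r)$. Put
\[
u_j=d(p_i,q^i_j)-d(\cdot,q^i_j).
\]

Consider a unit speed geodesic in the nonsingular part of $B(p_i,2r)$. Along it, comparison gives $u_j''\geq-C$ as distributions, with $C$ independent of $i$. At almost every time, $u_j'$ is the inner product of the velocity with the direction of a segment to $q_j^i$. These $N$ directions have pairwise angles greater than $\delta/2$, so they do not all lie in one band. Hence $\sum_j(u_j')^2\geq\delta^2$.

Choose $\lambda$ with $2\lambda\delta^2\geq(4N+2)C+2$. Decrease $r$ so that $4\lambda r\leq1$, which ensures $0\leq1+2\lambda u_j\leq2$. The function
\[
H_i=(2N+2)\max_j u_j+\sum_j(u_j+\lambda u_j^2)
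\]
is then $(4N+2)$-Lipschitz on $B(p_i,2r)$, and
\[
H_i''\geq-(2N+2)C-2NC+2\lambda\delta^2\geq2.
\]
By approximation, this inequality also holds along geodesics through the center of a singular chart. Let $h_i$ be a smoothing within $1/i$ of $H_i$ on $B(p_i,r)$, given by (GW).

Define $h$ on $X$ by the same formula, using $p$ and the $q_j$. Every direction at $p$ is within $\pi/4$ of some $\xi_j$. After decreasing $r$ once more, hinge comparison gives $\max_ju_j\geq d(p,\cdot)/2$ on $B(p,2r)$. Since each $u_j\geq-d(p,\cdot)$, we get $h\geq d(p,\cdot)$.
\end{proof}

Put $b=r/4$. For $0<t\leq b$ define
\[
K(t)=\{h\leq t\},\quad L(t)=\{h=t\},\quad K_i(t)=\{h_i\leq t\},\quad L_i(t)=\{h_i=t\}.
\]
These sets are compact for large $i$, with $K_i(t)\subset B(p_i,t+o(1))$.

For large $i$, a segment joining two points of $K_i(b)$ stays in $B(p_i,r)$, and $h_i$ is strictly convex along it. So $K_i(t)$ is convex, and the only critical point of $h_i$ in $K_i(b)$ is its minimum point $o_i$. Every singular point is critical, because its isotropy group fixes the gradient. For $h_i(o_i)<t\leq b$, the set $L_i(t)$ is therefore a closed smooth manifold, and the gradient flow exhibits $K_i(t)$ as the cone over $L_i(t)$ with vertex $o_i$. Since $n\geq2$, the vertex does not locally separate $O_i$, so $L_i(t)$ is connected. Note also that $h_i(o_i)\leq h_i(p_i)\to0$.

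\begin{lemma}\label{levels}
If $t_i\in(0,b]$ and $t_i\to t>0$, then $\rho(L_i(t_i),L(t))\to0$. The same holds along any subsequence of indices.
\end{lemma}

\begin{proof}
Write $L_i=L_i(t_i)$, give it the induced Riemannian metric, and let $d_i$ be its intrinsic distance. We verify the hypotheses of Theorem~\ref{controlled} in dimension $n-1$, for large $i$.

If $h_i(x)\geq t/2$ and $w$ is the direction of a segment from $x$ to $p_i$, then convexity gives
\begin{equation}\label{slope}
\langle\nabla h_i,w\rangle\leq\frac{h_i(p_i)-h_i(x)}{d(p_i,x)}\leq-\frac{t}{3r}.
\end{equation}

\emph{Convergence.} Limits of points of $L_i$ lie in $L(t)$. Conversely, if $x_i\to x\in L(t)$, then $h_i(x_i)-t_i\to0$. By \eqref{slope}, the gradient line through $x_i$ reaches $L_i$ within length $o(1)$. Thus $L_i$ Hausdorff converges to $L(t)$.

\emph{Curvature and volume.} The second fundamental form of $L_i$ is definite, so the Gauss equation gives $\sec L_i\geq\kappa$. By the divergence theorem,
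\[
\Lambda\vol L_i\geq\int_{K_i(t_i)}\Delta h_i\geq n\vol B\bigl(p_i,t/(2\Lambda)\bigr).
\]
The right side has a positive lower bound by the Bishop--Gromov inequality.

\emph{Distances.} This step is modeled on the treatment of extremal subsets in \cite{PP}. Let $\nu$ be the inward unit normal of $L_i$, and define $\alpha\in(0,\pi/4)$ by $\sin2\alpha=t/(3r\Lambda)$. By \eqref{slope}, $\angle(\nu,w)\leq\pi/2-2\alpha$ along $L_i$.

Take distinct $x,y\in L_i$, labeled so that $d(p_i,x)\leq d(p_i,y)$, and let $\xi$ be the direction of a segment from $x$ to $y$. We have $d(p_i,x)\geq t/(2\Lambda)$. Hinge comparison therefore gives $\eta>0$, independent of $i$, such that $d(x,y)\leq\eta$ implies $\angle(\xi,w)\geq\pi/2-\alpha$. In that case $\angle(\xi,\nu)\geq\alpha$, while $\angle(\xi,\nu)\leq\pi/2$ by convexity. The component of $\xi$ tangent to $L_i$ thus has length at least $\sin\alpha$. Moving $x$ within $L_i$ in that direction decreases $d(x,y)$ at rate at least $\sin\alpha$.

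Given $x_0,y_0\in L_i$ with $d(x_0,y_0)\leq\eta$, minimize
\[
d(x,y)+\tfrac12\sin\alpha\,\bigl(d_i(x_0,x)+d_i(y_0,y)\bigr)
\]
over $L_i\times L_i$. The minimum is at most $d(x_0,y_0)\leq\eta$, so by the previous paragraph it is attained at a pair with $x=y$. Hence
\[
d_i(x_0,y_0)\leq 2\,d(x_0,y_0)/\sin\alpha .
\]
Now $Z$ has a finite cover by open sets of diameter less than $\eta$, and $L_i$ is connected. So the intrinsic diameters of the $L_i$ are uniformly bounded, and the inclusions $(L_i,d_i)\to Z$ are uniformly bi-Lipschitz. The induction hypothesis applies.
\end{proof}

\subsection{Local homeomorphisms}

Let $V=\{h<b\}$ and $V_i=\{h_i<b\}$.

\begin{lemma}\label{local}
The set $V\setminus\{p\}$ is a manifold. For large $i$ there are homeomorphisms $k_i:V\to V_i$ whose displacements tend to $0$.
\end{lemma}

\begin{proof}
Let the index $\infty$ refer to $h$, $K$, and $L$, and let $J_m=\{m,m+1,\dots,\infty\}$ carry the metric $|1/i-1/j|$. Fix $a\in(0,b)$. For large $m$, consider the compact space
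\[
E=\{(i,x)\in J_m\times Z: x\in K_i(b),\ h_i(x)\geq a\}
\]
and the continuous map $P:E\to J_m\times[a,b]$ given by $P(i,x)=(i,h_i(x))$.

The fibers of $P$ vary $\rho$-continuously. At a point $(i,t)$ with $i$ finite, this follows from the gradient flow. Lemma~\ref{levels} says that $\rho(L_i(s),L(t))\to0$ as $(i,s)\to(\infty,t)$ through finite $i$. Letting $i\to\infty$ in
\[
\rho(L(s),L(t))\leq\rho(L(s),L_i(s))+\rho(L_i(s),L(t))
\]
shows that also $\rho(L(s),L(t))\to0$ as $s\to t$. In particular, for large $m$ all fibers are homeomorphic to one closed manifold.

By (DH), $P$ is a bundle. Patching finitely many trivializations along $\{\infty\}\times[a,b]$ shows that it is trivial once $m$ is large enough. A trivialization is uniformly continuous, so it gives level-preserving homeomorphisms
\begin{equation}\label{annuli}
\{a\leq h\leq b\}\longrightarrow\{a\leq h_i\leq b\}
\end{equation}
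whose displacements tend to $0$.

Since $a$ was arbitrary, $h:K(b)\setminus\{p\}\to(0,b]$ is a bundle with manifold fiber, and hence a product. So $V\setminus\{p\}$ is a manifold. Moreover $K(a)$ is the one-point compactification of $L(a)\times(0,a]$, that is, the cone over $L(a)$. As $K_i(a)$ is the cone over $L_i(a)$, we can extend \eqref{annuli} conically to a homeomorphism $K(b)\to K_i(b)$. It carries $V$ onto $V_i$ and has displacement at most $2a+o(1)$. Now let $a\to0$ sufficiently slowly as $i\to\infty$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{controlled}]
Lemma~\ref{local} applies at every point of the compact space $X$, so the set $S$ of nonmanifold points of $X$ is finite. We can therefore write $X$ as a finite union of compact sets, each contained in some $V$, so that each point of $S$ lies in only one of them.

Call a compact set $A\subset X$ \emph{stable} if it has an open neighborhood $U$ that admits open embeddings $g_i:U\to O_i$, for large $i$, with displacements tending to $0$. Suppose that $A$ is stable, that $B\subset V$ is compact, and that $A\cap B\cap S=\emptyset$. We claim that $A\cup B$ is stable.

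Choose compact neighborhoods $A'\subset U$ of $A$ and $B'\subset V$ of $B$ such that $C=A'\cap B'$ misses $S$. Let $W$ be an open neighborhood of $C$ with compact closure in $(U\cap V)\setminus S$. For large $i$ we have $g_i(W)\subset V_i$, by the convergence of $h_i$ to $h$. The embeddings $k_i^{-1}g_i:W\to V\setminus S$ are then defined, and they converge uniformly to the inclusion. By (EK), they agree on $C$ with compactly supported homeomorphisms $\psi_i$ of $V$ that converge uniformly to the identity.

The map $g_i$ on $\inte A'$ and the map $k_i\psi_i$ on $\inte B'$ now agree on the overlap. Together they define a continuous open map, with displacement tending to $0$. Restrict it to an open neighborhood of $A\cup B$ with compact closure in $\inte A'\cup\inte B'$. Two points with the same image are at distance $o(1)$. By the Lebesgue number lemma, for large $i$ they both lie in $\inte A'$ or both lie in $\inte B'$, so they coincide. This proves the claim.

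Starting from the empty set and adding one compact set at a time, we find that $X$ is stable. The resulting open embeddings $X\to O_i$ are onto, because $X$ is compact and $O_i$ is connected. Hence $\rho(O_i,X)\to0$.
\end{proof}

\end{document}
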